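\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\com}{\circ}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}

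\begin{document}

\title{Measurable dilators from iteration trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta$ be a Woodin cardinal with a measurable cardinal above it. We prove
that there is a measurable dilator. In fact, for each $\kappa<\delta$ which is
${<\delta}$-strong, there is one of cardinality $\kappa$ whose measures are
$\kappa$-complete. This answers a question of Jeon, whose construction of a
measurable dilator uses an iterable rank-to-rank embedding.

The proof converts a tree of alternating chains into a single normal iteration
tree, in a way which respects embeddings between the indexing trees.
\end{abstract}

\section{Introduction}

A normal measure on $\kappa$ yields, for each finite linear order $d$, a measure
on the set of embeddings of $d$ into $\kappa$. These measures cohere under all
embeddings between finite orders. Moreover, every countable wellorder can be
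embedded into $\kappa$ so that all finite restrictions of the embedding lie in
prescribed sets of measure one. These two properties drive Martin's proof of
$\bfPi^1_1$ determinacy \cite{martin_analytic}. At the next projective level the
role of wellorders is played by Girard's \emph{dilators} \cite{girard}. A dilator
carrying measures with the same two properties is called \emph{measurable}. The
notion is due to Kechris, and the existence of a measurable dilator implies
$\bfPi^1_2$ determinacy; see \cite{jeon}.

Jeon \cite{jeon} extracted a measurable dilator from Martin's proof of
$\bfPi^1_2$ determinacy \cite{martin_games}. Like that proof, his construction
assumes an iterable elementary embedding $V_\lambda\to V_\lambda$, and we know of
no construction from a large cardinal hypothesis below the rank-to-rank level.
On the other hand, Martin and Steel \cite{projdet} proved $\bfPi^1_2$ determinacy
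from just a Woodin cardinal with a measurable above it. Jeon asks whether this
hypothesis also gives a measurable dilator.

The Martin--Steel theorem does not answer the question by itself. It attaches
measures to the initial segments of a \emph{code} for a dilator, so the measure
on a finite subdilator depends on when its elements are enumerated, and on what
was enumerated before them. For a measurable dilator the measure must depend only
on the isomorphism type, and must be respected by every embedding.

Here we show that the answer is yes (Theorem \ref{tm:main}). A dilator can be
represented by a labelled tree, and the Martin--Steel construction attaches an
alternating chain to each path through that tree. The problem is to amalgamate
all of these chains. The obvious amalgamation moves the generators of extenders
which have already been used. We deal with this using the idea behind
Schlutzenberg's translation between iteration rules in \cite[\S2]{background}:
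the effect of an extender $E$, followed by an extender $F$ acting inside $E$, is
also achieved by the single extender $i_F(E)$. Making this replacement throughout
turns the amalgam into one normal iteration tree, all of whose side branches are
understood. The realizability theorem of \cite{trees} then shows that the amalgam
is wellfounded.

The argument works for labelled trees at every projective level (Theorem
\ref{tm:dendrogram}). We do not treat Girard's ptykes of higher type, and we do
not determine the exact consistency strength of a measurable dilator.

The new construction is in \S\ref{sec:conversion}, and it is applied in
\S\ref{sec:measures}. The normal form in \S\ref{sec:dilators} is due to Girard
\cite{girard}; the version with dendrograms follows Jeon \cite{jeon}. The chains
of \S\ref{sec:chains} are those of \cite{projdet}, except that we need some
control over their critical points. We prove both results in the form needed. The
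trees in \S\ref{sec:conversion} have one even branch and many odd ones, like
those in \cite{projdet} and \cite{neeman}, and the maps between them are similar
to the tree embeddings used in normalization \cite{stacks,siskind_steel}.

\subsection{Notation}\label{subsec:notation}

We work in ZFC. For $\emptyset\neq s\in\om^{<\om}$, $s^-$ is $s$ without its last
entry. Likewise $c^-$ is the immediate predecessor of a node $c$ in a tree. Fix
an ordering $\prec$ of $\om^{<\om}$ of type $\om$ such that $s\subsetneq t$
implies $s\prec t$.

A tree $T$ on $\om\times\gamma$ is \emph{$\delta^+$-homogeneous} iff there are
$\delta^+$-complete measures $\nu_s$ on the sets $T_s=\{u\mid(s,u)\in T\}$, for
$s\in\om^{<\om}$, such that $\nu_t$ projects to $\nu_s$ whenever $s\sub t$, and
the direct limit of the models $\Ult(V,\nu_{x\upharpoonright n})$ is wellfounded
whenever $x\in p[T]$. The set $p[T]$ is then \emph{$\delta^+$-homogeneously
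Suslin}. If there is a measurable above $\delta$ then every $\bfPi^1_1$ set is
$\delta^+$-homogeneously Suslin \cite{martin_analytic,projdet}.

An extender $E$ is \emph{nice} iff $\lh(E)$ is inaccessible,
$\crit(E)<\lh(E)\leq i_E(\crit(E))$ and $V_{\lh(E)}\sub\Ult(V,E)$. Given an
inaccessible $\delta$ and $Z\sub V_\delta$, say that a nice $E\in V_\delta$
\emph{reflects} $Z$ iff
\[ i_E(Z\cap V_{\crit(E)})\cap V_{\lh(E)}=Z\cap V_{\lh(E)}. \]
Say that $\kappa<\delta$ is \emph{$Z$-strong} iff there are such $E$ with
critical point $\kappa$ and lengths unbounded in $\delta$. So
\emph{${<\delta}$-strong} means $\emptyset$-strong. If $\delta$ is Woodin then
for each $Z$, unboundedly many $\kappa<\delta$ are $Z$-strong.

Models $M,N$ \emph{agree below} $\alpha$ iff $V_\alpha^M=V_\alpha^N$. Let $E$ be
nice in $M$, let $\kappa=\crit(E)$, and suppose that $M,N$ agree below
$\kappa+1$. Then $\Ult(N,E)$ makes sense, it agrees with $M$ below $\lh(E)$, and
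$i^N_E$ agrees with $i^M_E$ on $V^M_{\kappa+1}$. If $M,N$ are closed under
countable sequences, then $\Ult(N,E)$ is wellfounded and has the same closure.

Suppose further that $\pi:M\to M'$ and $\psi:N\to N'$ are elementary and agree on
$V_{\kappa+1}^M$, and that $M',N'$ agree below $\pi(\kappa)+1$. The \emph{shift
map of $(\pi,\psi)$} is the map $\sigma:\Ult(N,E)\to\Ult(N',\pi(E))$ given by
\[ \sigma\big(i^N_E(h)(a)\big)=i^{N'}_{\pi(E)}(\psi(h))(\pi(a)). \]
By the Shift Lemma \cite{projdet,trees}, $\sigma$ is elementary,
$\sigma\com i^N_E=i^{N'}_{\pi(E)}\com\psi$, and $\sigma$ agrees with $\pi$ on
$V^M_{\lh(E)}\cup\{\lh(E)\}$. The formula shows that a composition of shift maps
is the shift map of the compositions.

Iteration trees are coarse, as in \cite{trees}. In a \emph{putative} tree the
last model may be illfounded. A tree is \emph{plus two} iff for each $\alpha$, if
$\tau$ is the supremum of the critical points of those $E_\beta$ with
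$\beta>\alpha$ which are applied to a model of index $\leq\alpha$, then
$E_\alpha$ has strength at least $\tau+2$ in its model. A \emph{maximal branch}
is a branch of limit type which is not properly contained in another branch. We
use the following theorem of Martin and Steel \cite[Theorem 3.12]{trees}.

\begin{fact}\label{fact:realize}
Let $(V_\eta,\in,\delta)$ be a coarse premouse and let $\sigma:M\to V_\eta$ be
elementary, with $M$ countable and transitive and $\sigma(\bar\delta)=\delta$.
Let $\Tt$ be a putative plus two tree on $(M,\in,\bar\delta)$, of countable
successor length. Then there is a model $M'$, which is either the last model of
$\Tt$ or the direct limit along a maximal branch of $\Tt$, and an elementary
$\sigma':M'\to V_\eta$ such that $\sigma'\com i=\sigma$, where $i:M\to M'$ is the
iteration map.
\end{fact}

\section{Dilators and dendrograms}\label{sec:dilators}

A \emph{dilator} is a functor $D$ from wellorders to wellorders, with order
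embeddings as morphisms, which preserves direct limits and pullbacks. An
\emph{embedding} of dilators is a natural transformation. We use the following
basic facts from \cite{girard}. A dilator $D$ extends by direct limits to all
linear orders. There is a set of \emph{terms}, each of finite arity, such that
each $y\in D(X)$ has the form $t(a)$ for a unique term $t$ and a unique
increasing tuple $a=\supp(y)$ from $X$. An embedding $g$ of orders acts by
$t(a)\mapsto t(g(a))$. Whether $t(a)<t'(a')$ depends only on $t,t'$ and the
relative order of the entries of $a,a'$. Embeddings of dilators preserve
supports. The \emph{cardinality} of $D$ is the number of its terms. There are
countably many finite dilators up to isomorphism, and we fix one from each class.

\begin{dfn}\label{dfn:measurable}
Let $\Omega$ be a dilator and $\kappa$ be an uncountable cardinal. Write
$\Omega^d$ for the set of embeddings $d\to\Omega$. We say that $\Omega$ is
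\emph{$\kappa$-measurable} iff there are $\kappa$-complete ultrafilters $\mu_d$
on $\Omega^d$, for the finite dilators $d$, such that:
\begin{enumerate}
\item\label{item:coherence} If $g:d\to d'$ is an embedding and $X\in\mu_d$ then
$\{e\in\Omega^{d'}\mid e\com g\in X\}\in\mu_{d'}$.
\item\label{item:completeness} If $D$ is a countable dilator and $X_d\in\mu_d$
for each $d$, then there is an embedding $e:D\to\Omega$ such that
$e\com g\in X_d$ for every finite $d$ and every embedding $g:d\to D$.
\end{enumerate}
We say that $\Omega$ is \emph{measurable} iff it is $\om_1$-measurable.
\end{dfn}

Note that by condition \ref{item:completeness}, every countable dilator embeds
into $\Omega$.

\begin{tm}\label{tm:main}
Let $\delta$ be Woodin and suppose there is a measurable cardinal above $\delta$.
Let $\kappa<\delta$ be ${<\delta}$-strong. Then there is a $\kappa$-measurable
dilator of cardinality $\kappa$.
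\end{tm}

We will deduce this from a statement about labelled trees.

\begin{dfn}
A \emph{dendrogram} is a rooted tree $C$ of height $\leq\om$, together with:
\begin{enumerate}[label=--]
\item a linear order of the immediate successors of each node,
\item a set of \emph{leaves}, which are non-root nodes without successors, and
\item for each non-leaf $c$ of height $n$, a \emph{label} $\ell(c)\in\om^n$, such
that $\ell(c^-)\sub\ell(c)$ if $n>0$.
\end{enumerate}
(A non-leaf need not have successors.) An \emph{embedding} of dendrograms is an
injection preserving the root, immediate predecessors, the orders of successors,
leaves, non-leaves and labels. The \emph{label} of an infinite branch is the
union of the labels of its nodes.

Let $A\sub\om^\om$. An \emph{$A$-dendrogram} is a dendrogram in which the
immediate successors of each node are wellordered, and the label of each infinite
branch is in $A$. We define \emph{$\kappa$-measurable $A$-dendrogram} as in
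\ref{dfn:measurable}, replacing ``dilator'' with ``$A$-dendrogram'' throughout.
\end{dfn}

\begin{tm}\label{tm:dendrogram}
Let $\delta$ be Woodin and suppose that $\om^\om\setminus A$ is
$\delta^+$-homogeneously Suslin. Let $\kappa<\delta$ be ${<\delta}$-strong. Then
there is a $\kappa$-measurable $A$-dendrogram of cardinality $\kappa$.
\end{tm}

In the rest of this section we reduce Theorem \ref{tm:main} to Theorem
\ref{tm:dendrogram}.

\begin{dfn}
For $s\in\om^{\leq\om}$, let $<_s$ be the linear order of $\lh(s)$ in which each
$i$ lies above exactly $\min(s(i),i)$ of the numbers $0,\ldots,i-1$. Each linear
order of $n$ is $<_s$ for a unique $s\in\om^n$ with $s(i)\leq i$ for all $i$; we
call this $s$ its \emph{code}. Let $\IF$ be the $\Sigma^1_1$ set of all
$x\in\om^\om$ such that $<_x$ is illfounded.

Given a dendrogram $C$ and a linear order $X$, let $\Dil(C)(X)$ be the set of all
\[ \langle c_1,\xi_0,c_2,\xi_1,\ldots,c_n,\xi_{n-1},c_{n+1}\rangle, \]
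where $c_0,c_1,\ldots,c_{n+1}$ is a path from the root to a leaf, and
$i\mapsto\xi_i$ embeds $(n,<_{\ell(c_n)})$ into $X$. We order this set
lexicographically. Embeddings of orders, and embeddings $e$ of dendrograms, act
entry by entry; we write $\Dil(e)$ for the latter action.
\end{dfn}

\begin{lem}[Girard]\label{lem:normal_form}\leavevmode
\begin{enumerate}
\item\label{item:is_dilator} If $C$ is an $\IF$-dendrogram then $\Dil(C)$ is a
dilator.
\item\label{item:functor} There is a functor $D\mapsto C_D$ from dilators to
$\IF$-dendrograms, with isomorphisms $D\cong\Dil(C_D)$ natural in $D$. If $D$ is
finite or countable then so is $C_D$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:is_dilator}: Preservation of direct limits and pullbacks is clear.
Let $X$ be a wellorder. Along an infinite descending sequence in $\Dil(C)(X)$,
the entries would stabilize one after another, and never at a leaf. The stable
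values would give an infinite branch of $C$, with label $x$ say, and an embedding
of $<_x$ into $X$. But $x\in\IF$.

Part \ref{item:functor}: Let $L=D(\QQ)$. For finite $F\sub\QQ$, let $\Gamma_F$ be
the group of order automorphisms of $\QQ$ fixing $F$ pointwise; it acts on $L$.
Write $y\sim_F z$ iff $gy\leq z\leq hy$ for some $g,h\in\Gamma_F$. This is an
equivalence relation. Its classes, the \emph{$F$-blocks}, are convex and
$\Gamma_F$-invariant. The $F$-block of $y$ is $\{y\}$ iff $\supp(y)\sub F$.

\begin{clm}
Let $K$ be an $F$-block which is not a singleton. There is a unique weakly
increasing, $\Gamma_F$-equivariant map $m:K\to\QQ\setminus F$ such that
$m(z)\in\supp(z)$ for all $z$. Its range is one of the intervals into which $F$
divides $\QQ$.
\end{clm}
\begin{proof}
Fix $t(a)\in K$. Raising one argument of $t$, while keeping the tuple increasing,
raises the value. For otherwise it would always lower the value, and we would get
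a descending sequence in $D(X)$ for some wellorder $X$.

Let $a_i,a_j\notin F$ be distinct entries of $a$. Say that $i$ \emph{dominates}
$j$ iff slightly raising $a_i$, while slightly lowering $a_j$, raises the value.
Exactly one of $i,j$ dominates the other. By composing two such moves, domination
is transitive. So some $i$ dominates all the others. If $a',a''$ are in the
$\Gamma_F$-orbit of $a$ and $a'_i<a''_i$, then $t(a')<t(a'')$. For we can pass
from $a'$ to $a''$, staying close to the line segment between them, in finitely
many small steps, each of which raises entry $i$ and changes at most one other
entry.

Let $I$ be the interval determined by $F$ which contains $a_i$. For $z\in K$ let
\[ m(z)=\sup\{a'_i\mid a'\in\Gamma_F\cdot a\text{ and }t(a')\leq z\}, \]
computed in $\mathbb{R}$. Since $z\sim_F t(a)$, this lies between two points of
$I$. The map $m$ is weakly increasing and equivariant. So $m(z)$ is fixed by
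$\Gamma_{F\cup\supp(z)}$, and hence $m(z)\in\supp(z)\cap I$. By equivariance the
range is $I$. Finally, if $m'$ is another such map and $m'(z)\neq m(z)$, take
$g\in\Gamma_F$ raising $m(z)$ and lowering $m'(z)$. Then $gz>z$ and $gz<z$, a
contradiction.
\end{proof}

To $y\in L$ associate the sequence
$\langle K_1,\xi_0,\ldots,K_n,\xi_{n-1},K_{n+1}\rangle$ defined as follows.
$K_{k+1}$ is the $\{\xi_0,\ldots,\xi_{k-1}\}$-block of $y$. If this is $\{y\}$ we
stop, and otherwise $\xi_k=m(y)$, where $m$ is given by the claim. So the $\xi_k$
enumerate $\supp(y)$. Note that $m$ is constant on $K_{k+2}$, so all elements of
$K_{k+2}$ have the same sequence up to that entry.

The nodes of $C_D$ of height $k+1$ are the $\Gamma_\emptyset$-orbits of the
initial segments $\langle K_1,\xi_0,\ldots,\xi_{k-1},K_{k+1}\rangle$, and we add
a root. Such a node is a leaf iff $K_{k+1}$ is a singleton. Otherwise its label
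is the code of the order of $\xi_0,\ldots,\xi_k$, which is well-defined by the
last sentence of the claim. Two nodes with the same predecessor have
representatives which differ only in their last block, and we order the nodes as
those blocks are ordered. This does not depend on the representatives, because an
automorphism fixing $\xi_0,\ldots,\xi_{k-1}$ fixes all
$\{\xi_0,\ldots,\xi_{k-1}\}$-blocks. For the same reason, a node has exactly one
representative for each suitably ordered tuple $\xi_0,\ldots,\xi_{k-1}$.

So replacing blocks with nodes gives a bijection $L\to\Dil(C_D)(\QQ)$, which is
equivariant and preserves supports. It preserves order, since blocks are convex
and the maps $m$ are weakly increasing. It therefore determines an isomorphism
$D\cong\Dil(C_D)$. An embedding $D\to D'$ preserves each $\sim_F$ and its
negation, and by uniqueness it preserves the maps $m$. This gives functoriality
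and naturality. The leaves of $C_D$ correspond to the terms of $D$, and every
non-root node lies on a path to a leaf, which gives the statement on cardinality.

It remains to see that $C_D$ is an $\IF$-dendrogram. Consider a sequence
$\langle c_1,\xi_0,c_2,\ldots\rangle$ of finite length, in which the $c_i$ form a
path and the $\xi_i$ are countable limit ordinals $>0$, ordered as the labels
require. Since the gaps between the $\xi_i$ are infinite, it extends to an
element of the wellorder $\Dil(C_D)(\om_1)$. It follows at once that the
successors of a node are wellordered. Suppose that $c_1,c_2,\ldots$ is a branch
with label $x$, and $\rho$ embeds $<_x$ into $\om_1$. Let
$\xi_n=\om\cdot(2\cdot\rho(n)+1)$, and let $y_n\in\Dil(C_D)(\om_1)$ extend
$\langle c_1,\xi_0,\ldots,c_n,\xi_{n-1},c_{n+1},\xi_n+\om\rangle$. Then
$y_{n+1}<y_n$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main} from Theorem \ref{tm:dendrogram}]
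The complement of $\IF$ is $\Pi^1_1$, so it is $\delta^+$-homogeneously Suslin.
Let $C$ be a $\kappa$-measurable $\IF$-dendrogram of cardinality $\kappa$ and let
$\Omega=\Dil(C)$. Each embedding $e:C_D\to C$ induces an embedding
$D\cong\Dil(C_D)\to\Omega$. For finite $d$, let $\mu_d$ be the image under this
operation of the measure for $C_d$. By naturality the operation commutes with
restriction along embeddings $d\to D$, so both conditions of
\ref{dfn:measurable} pass from $C$ to $\Omega$. The terms of $\Omega$ correspond
to the leaves of $C$. There are at most $\kappa$ of these, and we may assume
there are exactly $\kappa$, by adding leaves above the root.
\end{proof}

\section{Alternating chains}\label{sec:chains}

From now on, $\delta$ is Woodin, $A\sub\om^\om$, and $T$ is a
$\delta^+$-homogeneous tree, with measures $\nu_s$, such that
$p[T]=\om^\om\setminus A$. We also fix a measurable cardinal $\rho<\delta$.

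The next lemma is the construction of \cite{projdet}, with the critical points
$\tau_t$ chosen to suit \S\ref{sec:conversion}. The sets $Y,Z$ in its proof take
the place of the types and local indiscernibles of \cite{projdet,neeman}.

\begin{lem}\label{lem:chains}
There are a tree $W\in V_\delta$ with $p[W]\sub A$, models $M_s,N_s$, ordinals
$\kappa_s,\lambda_s,\theta_s$ and sequences $u_s,b_s$ for $s\in\om^{<\om}$, and
$E_t,F_t,\tau_t$ for $t\neq\emptyset$, with the following properties. Here
$i_s:V\to M_s$ and $k_s:V\to N_s$ are the iteration maps, $t\neq\emptyset$, and
$s=t^-$ whenever both occur.
\begin{enumerate}
\item $M_\emptyset=N_\emptyset=V$, and
$\rho,\kappa_\emptyset<\lambda_\emptyset=\theta_\emptyset$. Each $\theta_s$ is
inaccessible and ${<\delta}$.
\item $E_t$ is nice in $M_s$, $\crit(E_t)=\kappa_s$ and $N_t=\Ult(N_s,E_t)$.
\item $F_t$ is nice in $N_t$, $\crit(F_t)=\tau_t$, $\lh(F_t)=\lambda_t$ and
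$M_t=\Ult(M_s,F_t)$.
\item\label{item:chain_order} $i_s(\tau_t)=\tau_t$, and for all $r\prec t$,
\[ \theta_r<\tau_t<\lh(E_t)<\kappa_t<\lambda_t<\theta_t. \]
\item $(s,u_s)\in k_s(T)$, and $u_t$ extends $i^{N_s}_{E_t}(u_s)$.
\item $(s,b_s)\in i_s(W)$, and $b_t$ extends $i^{M_s}_{F_t}(b_s)$.
\end{enumerate}
\end{lem}
\begin{proof}
By recursion on the ordinal $\gamma$, define for $p\in T$ the following subsets
of $V_\delta$:
\begin{align*}
Z_\gamma(p)&=\{(\kappa,Y_\beta(p)\cap V_\kappa)\mid
\beta<\gamma\text{ and }\kappa\text{ is }Y_\beta(p)\text{-strong}\},\\
Y_\gamma(p)&=\{(t,\tau,Z_\gamma(q)\cap V_\tau)\mid
q=(t,v)\in T,\ q^-=p\text{ and }\tau\text{ is }Z_\gamma(q)\text{-strong}\}.
\end{align*}
The sets $Z_\gamma(p)$ increase with $\gamma$, so we can fix $\gamma_0$ such that
$Z_{\gamma_0}(p)=Z_{\gamma_0+1}(p)$ for all $p\in T$. Write $Z=Z_{\gamma_0}$ and
$Y=Y_{\gamma_0}$. Then
\begin{equation}\label{eqn:fixed}
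\text{if }\kappa\text{ is }Y(p)\text{-strong then }
(\kappa,Y(p)\cap V_\kappa)\in Z(p).
\end{equation}

Let $Y^s_\beta$ and $Z^s_\beta$ be $Y_\beta(s,[\id])$ and $Z_\beta(s,[\id])$, as
computed in $\Ult(V,\nu_s)$ from the image of $T$. For $s=t^-$ let
$j_t:\Ult(V,\nu_s)\to\Ult(V,\nu_t)$ be the factor map. These ultrapowers contain
$V_{\delta+1}$, and $j_t$ is the identity on that set. So
$Y^s_\beta=j_t(Y^s_\beta)$, and hence, for $\gamma=j_t(\beta)$,
\begin{equation}\label{eqn:extend}
\text{if }\tau\text{ is }Z^t_\gamma\text{-strong then }
(t,\tau,Z^t_\gamma\cap V_\tau)\in Y^s_\beta.
\end{equation}
When these notions are interpreted in $M_s$ or $N_s$, their parameters are
replaced with their images. All of the maps will fix $\delta$.

We proceed by recursion along $\prec$, and also choose ordinals $\beta_s$. We
maintain that $\kappa_s$ is $Y^s_{\beta_s}$-strong in $M_s$, and that
\begin{equation}\label{eqn:match}
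(Y^s_{\beta_s})^{M_s}\cap V_{\kappa_s}=Y(s,u_s)^{N_s}\cap V_{\kappa_s}.
\end{equation}
Call this set $y_s$. Note that $M_s,N_s$ will agree below $\lambda_s>\kappa_s$.
To begin, let $u_\emptyset=\emptyset$ and $\beta_\emptyset=\gamma_0$, let
$\kappa_\emptyset$ be $Y(\emptyset,\emptyset)$-strong, and let
$\lambda_\emptyset=\theta_\emptyset<\delta$ be an inaccessible above $\rho$ and
$\kappa_\emptyset$.

Now consider $t$, and let $s=t^-$. Let $\gamma=j_t^{M_s}(\beta_s)$ and
$Z'=(Z^t_\gamma)^{M_s}$. We can write $Z'=i_s(h)(a)$, where
$h:V_{\theta_s}\to\pow(V_\delta)$. In $V$, let $\tau=\tau_t$ be
$\{(a',y)\mid y\in h(a')\}$-strong and above $\theta_r$ for all $r\prec t$. Then
$i_s(\tau)=\tau$, since $\tau$ is inaccessible and above $\theta_s$. Also $\tau$
is $h(a')$-strong for every $a'\in V_{\theta_s}$, so $\tau$ is $Z'$-strong in
$M_s$. Let $z=Z'\cap V_\tau$.

In $M_s$, let $E_t$ reflect $Y^s_{\beta_s}$, with critical point $\kappa_s$ and
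length $>\tau$. Let $N_t=\Ult(N_s,E_t)$, with ultrapower map $k$. By
(\ref{eqn:extend}) and (\ref{eqn:match}),
\[ (t,\tau,z)\in i^{M_s}_{E_t}(y_s)=k(y_s)\sub Y(s,k(u_s))^{N_t}. \]
So there is $u_t$ extending $k(u_s)$, with $(t,u_t)\in k_t(T)$, such that in
$N_t$, $\tau$ is $Z(t,u_t)$-strong and $z=Z(t,u_t)\cap V_\tau$.

In $N_t$, let $\kappa_t>\lh(E_t)$ be $Y(t,u_t)$-strong, let
$y_t=Y(t,u_t)\cap V_{\kappa_t}$, and let $F_t$ reflect $Z(t,u_t)$, with critical
point $\tau$ and length $\lambda_t>\kappa_t$. Since $N_t,M_s$ agree below
$\lh(E_t)>\tau$, we can form $M_t=\Ult(M_s,F_t)$, with ultrapower map $i$. By
(\ref{eqn:fixed}),
\[ (\kappa_t,y_t)\in i^{N_t}_{F_t}(z)=i(z)\sub(Z^t_{i(\gamma)})^{M_t}. \]
So there is $\beta_t<i(\gamma)$ such that in $M_t$, $\kappa_t$ is
$Y^t_{\beta_t}$-strong and $y_t=Y^t_{\beta_t}\cap V_{\kappa_t}$. Let
$\theta_t\in(\lambda_t,\delta)$ be inaccessible. This completes the recursion.

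Let $W'$ be the Martin--Solovay tree, consisting of all
$(s,\langle\alpha_1,\ldots,\alpha_n\rangle)$ with $n=\lh(s)$ such that, setting
$\alpha_0=\gamma_0$, we have
$\alpha_{m+1}<j_{s\upharpoonright(m+1)}(\alpha_m)$ for all $m<n$. If $x\in p[W']$
then the tower $\langle\nu_{x\upharpoonright n}\rangle_{n<\om}$ is illfounded, so
$x\in A$. Let $b_\emptyset=\emptyset$, and let $b_t$ be $i^{M_s}_{F_t}(b_s)$
followed by $\beta_t$. Then $(s,b_s)\in i_s(W')$ for all $s$, because
$\beta_t<i(\gamma)$ at each step.

Finally we reduce the size of $W'$. Write $\beta_s=i_s(h_s)(a_s)$, where $h_s$
maps $V_{\theta_s}$ into the ordinals. The union $O$ of the ranges of the $h_s$
has cardinality ${<\delta}$, and all entries of $b_s$ are in $i_s(O)$. Restrict
$W'$ to $\om\times O$ and apply the transitive collapse of $O$. This gives
$W\in V_\delta$, and we adjust each $b_s$ by the $i_s$-image of the collapse map.
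\end{proof}

\section{Tree conversion for patterns}\label{sec:conversion}

\begin{dfn}
A \emph{pattern} is a countable rooted tree $P$ of height $\leq\om$, together
with a label $\ell(c)\in\om^n$ for each node $c$ of height $n$, and a wellorder
$<_P$ of all the nodes, such that:
\begin{enumerate}[label=--]
\item $\ell(c^-)\sub\ell(c)$ for each non-root $c$,
\item if $\ell(c)\prec\ell(d)$ then $c<_Pd$, and
\item the label of each infinite branch is in $A$.
\end{enumerate}
An \emph{embedding} of patterns preserves the root, immediate predecessors,
labels and the wellorder. We identify isomorphic patterns.

An \emph{initial segment} of $P$ is a nonempty $<_P$-initial segment; it is again
a pattern. The \emph{top} of $P$ is its $<_P$-largest node, if there is one. If
$P$ has top $c$, and $c$ is not the root, let
\[ P^-=P\setminus\{c\}\quad\text{and}\quad P^*=\{d\in P\mid d\leq_Pc^-\}. \]
If also $f:R\to P$ is \emph{top-preserving}, meaning that it sends the top of $R$
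to $c$, then $f$ restricts to $f^-:R^-\to P^-$ and to a top-preserving
$f^*:R^*\to P^*$.

Let $[s]$ be the pattern consisting of the initial segments of $s$, each labelled
by itself. For $c\in P$, let $\iota_c:[\ell(c)]\to P$ be the embedding which
sends the top to $c$.
\end{dfn}

We want to associate to $P$ a model $M_P$ into which $M_{\ell(c)}$ embeds, for
each $c\in P$. Many nodes may have the same label, and each needs its own copy of
the corresponding extender. The basic step can be seen with two copies.

Let $s=t^-$, and write $M,N,E,F$ for $M_s,N_s,E_t,F_t$. So $E\in M$, and
$F\in N'=\Ult(N,E)$ is applied to $M$, giving $M'$. For a second copy we should
apply the image of $F$ to $M'$. In general $F\notin M$, and the image is found in
$\Ult(N',F)$. But $\crit(E)<\crit(F)<\lh(E)$, so forming that model moves
generators of $E$. Following \cite[\S2]{background}, we let $F$ act on $E$
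instead. Let $E'=i^M_F(E)\in M'$. Then
\[ \Ult(N',F)=\Ult(N,E'), \]
and the ultrapower map $N'\to\Ult(N',F)$ is the shift map $\psi$ of
$(i^M_F,\id)$. (For $\psi$ agrees with $i_F^M$ on $V^M_{\lh(E)}$, and each
generator of $E'$ has the form $i^M_F(h)(a)$, with $h\in V^M_{\lh(E)}$ and
$a\in[\lh(F)]^{<\om}$.) So both copies of $F$ are used in the normal tree whose
next extenders are $E,F,E',\psi(F)$. The copies of $E$ start two separate side
branches from $N$, and each of these can later be continued on its own.

In general we run through the nodes of $P$ in order. At each node we use the
image of the appropriate $E_t$ under everything that has happened on the main
branch, and we obtain the next copy of $F_t$ from a shift map.

\begin{lem}\label{lem:conversion}
We can assign:
\begin{enumerate}[label=--]
\item to each pattern $P$, a wellfounded model $M_P$, with commuting elementary
maps $i_{QP}:M_Q\to M_P$ for the initial segments $Q$ of $P$,
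\item to each $P$ with a top, a wellfounded model $N_P$ and ordinals
$\kappa_P,\lambda_P$, and if the top is not the root, extenders $E_P,F_P$,
\item to each embedding $f:R\to P$ with $R$ finite, an elementary
$\pi_f:M_R\to M_P$, and if $f$ is top-preserving, an elementary
$\psi_f:N_R\to N_P$,
\end{enumerate}
such that the following hold, where $i_P$ denotes $i_{[\emptyset]P}$.
\begin{enumerate}
\item\label{item:on_chains} For $P=[s]$, the models, ordinals and extenders are
those with index $s$ in Lemma \ref{lem:chains}.
\item\label{item:limit} If $P$ has no top then $M_P$ is the direct limit of the
$M_Q$, for the proper initial segments $Q$.
\item\label{item:successor} Suppose $P$ has a top, with label $s\neq\emptyset$.
Then:
\begin{enumerate}
\item $E_P$ is nice in $M_{P^-}$, $\crit(E_P)=\kappa_{P^*}$ and
$N_P=\Ult(N_{P^*},E_P)$.
\item $F_P$ is nice in $N_P$, $\crit(F_P)=i_{P^-}(\tau_s)$, $\lh(F_P)=\lambda_P$
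and $M_P=\Ult(M_{P^-},F_P)$, with ultrapower map $i_{P^-P}$.
\item\label{item:order} For each proper initial segment $Q$ of $P$ which has a
top,
\[ \lambda_Q\leq\crit(F_P)<\lh(E_P)<\kappa_P<\lambda_P<\theta_s. \]
\end{enumerate}
\item\label{item:functorial} The maps $\pi_{\id},\psi_{\id}$ are identities, and
$\pi_{f\com g}=\pi_f\com\pi_g$ and $\psi_{f\com g}=\psi_f\com\psi_g$ whenever the
right hand sides are defined. If $f:R\to P$ has range inside an initial segment
$Q$, and $f':R\to Q$ is the same function, then $\pi_f=i_{QP}\com\pi_{f'}$.
\item\label{item:top} Let $f:R\to P$ be top-preserving. Then
$\psi_f(\kappa_R,\lambda_R)=(\kappa_P,\lambda_P)$, and $\pi_f,\psi_f$ agree on
$V^{M_R}_{\lambda_R}$. If the top is not the root, then:
\begin{enumerate}
\item $\pi_{f^-}(E_R)=E_P$ and $\psi_f$ is the shift map of
$(\pi_{f^-},\psi_{f^*})$,
\item $\psi_f(F_R)=F_P$ and $\pi_f$ is the shift map of $(\psi_f,\pi_{f^-})$.
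\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
The proof is by induction on the ordertype of $P$. For $P=[\emptyset]$ everything
is determined by parts \ref{item:on_chains} and \ref{item:functorial}. So let
$P\neq[\emptyset]$, and assume the lemma for all patterns of smaller type.

We first note some consequences of the inductive hypothesis. If $Q$ has a top,
then $M_Q,N_Q$ agree below $\lambda_Q$. If $Q$ is also an initial segment of
$Q'$, then by part \ref{item:order},
\begin{equation}\label{eqn:agree}
M_Q,M_{Q'}\text{ agree below }\lambda_Q,\text{ and }i_{QQ'}
\text{ is the identity on }V^{M_Q}_{\lambda_Q}.
\end{equation}
Let $k_Q:V\to N_Q$ be the composition of the finitely many ultrapower maps
leading to $N_Q$. For $f:R\to Q$ we have $\pi_f\com i_R=i_Q$, and if $f$ is
top-preserving then $\psi_f\com k_R=k_Q$.

The models defined so far for the initial segments of $P$ form an iteration tree
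$\Tt$ on $V$. For each initial segment $Q$ with a non-root top, in turn, $\Tt$
uses $E_Q$ and then $F_Q$, producing $N_Q$ and then $M_Q$. At limits it takes the
branch through the models $M_Q$. Below we extend $\Tt$ by one or two more models,
and the following claim applies to each of them.

\begin{clm}
Let $\Tt'$ be the putative tree ending with $N_P$ or with $M_P$. Suppose that its
extenders satisfy part \ref{item:successor}. Then its last model is wellfounded.
\end{clm}
\begin{proof}
We first check that $\Tt'$ is plus two. The extenders which come after $E_Q$, and
are applied to $M_{Q^-}$ or an earlier model, are $F_Q$ and extenders with
critical point $\kappa_{Q'}$ for some proper initial segment $Q'$ of $Q$. By part
\ref{item:order}, their critical points are $\leq\crit(F_Q)<\lh(E_Q)$. The
extenders which come after $F_Q$, and are applied to $N_Q$ or an earlier model,
have critical points $\leq\kappa_Q<\lh(F_Q)$. Since the extenders are nice, this
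suffices.

The tree predecessors of a model $M_Q$ are the earlier models $M_{Q'}$. Every
chain of limit type through these has a model of $\Tt'$ above it, so is not
maximal. The predecessor of $N_Q$ is $N_{Q^*}$. So each maximal branch of $\Tt'$
consists of models
\[ V,N_{Q_1},N_{Q_2},\ldots, \]
where the tops of the $Q_n$ form an infinite branch of $P$.

For a proper initial segment $Q$ with top $c$, let
$u_Q=\psi_{\iota_c}(u_{\ell(c)})$, regarding $\iota_c$ as a map into $Q$. Then
$(\ell(c),u_Q)\in k_Q(T)$. Since shift maps commute with ultrapower maps, $u_Q$
extends the image of $u_{Q^*}$ in $N_Q$ when $c$ is not the root.

Suppose the last model of $\Tt'$ is illfounded. Take $\eta$ large, of cofinality
$>\delta$, such that $(V_\eta,\in,\delta)$ is a coarse premouse and the last
model is still illfounded when $\Tt'$ is regarded as a tree on $V_\eta$. Let $M$
be countable transitive and $\sigma:M\to V_\eta$ be elementary, such that the
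range of $\sigma$ contains $\delta$, $P$, $T$, the tree order and extenders of
$\Tt'$, the sequence of the $u_Q$, and a witness to illfoundedness. The preimage
$\bar\Tt$ of $\Tt'$ is a putative plus two tree on $M$. It has the same countable
tree order as $\Tt'$, and its last model is illfounded.

By Fact \ref{fact:realize}, there is a maximal branch $b$ of $\bar\Tt$ and an
elementary $\sigma':M^{\bar\Tt}_b\to V_\eta$ with
$\sigma'\com i^{\bar\Tt}_b=\sigma$. Let $Q_1,Q_2,\ldots$ correspond to $b$ as
above, and let $x$ be the label of the resulting branch of $P$. Map each
$\sigma^{-1}(u_{Q_n})$ into $M_b^{\bar\Tt}$, and then apply $\sigma'$. This
produces increasing sequences $v_n$ with $(x\rest n,v_n)\in T$. So $x\in p[T]$.
But $P$ is a pattern, so $x\in A$, a contradiction.
\end{proof}

\noindent\textsc{Case 1.} $P$ has no top.

Define $M_P$ and the maps $i_{QP}$ by part \ref{item:limit}. By the claim, $M_P$
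is wellfounded. An embedding $f:R\to P$ with $R$ finite has range inside a proper
initial segment $Q$, and we define $\pi_f$ by the last sentence of part
\ref{item:functorial}. By induction this does not depend on $Q$, and part
\ref{item:functorial} holds.

\medskip\noindent\textsc{Case 2.} $P$ has top $c$, with label $s\neq\emptyset$.

Write $\iota=\iota_c:[s]\to P$, and note that $[s]^-=[s]^*=[s^-]$. Set
\[ E_P=\pi_{\iota^-}(E_s). \]
Let $f:R\to P$ be top-preserving, with $R$ finite. Since $\iota$ factors through
$f$, part \ref{item:functorial} for $P^-$ gives $\pi_{f^-}(E_R)=E_P$. It also
gives
\[ \pi_{f^-}\com i_{R^*R^-}=i_{P^*P^-}\com\pi_{f^*}. \]
Let $y\in M_{R^*}$ have rank $<\lambda_{R^*}$. By part \ref{item:top} for $f^*$,
we have $\pi_{f^*}(y)=\psi_{f^*}(y)$, and this has rank $<\lambda_{P^*}$. So by
(\ref{eqn:agree}), applied on both sides,
\begin{equation}\label{eqn:maps_agree}
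\pi_{f^-}(y)=\psi_{f^*}(y).
\end{equation}
Taking $f=\iota$ and $y=\kappa_{s^-}$, we get
$\crit(E_P)=\kappa_{P^*}<\lambda_{P^*}$. The models $N_{P^*}$, $M_{P^*}$ and
$M_{P^-}$ agree below $\lambda_{P^*}$. So we can set $N_P=\Ult(N_{P^*},E_P)$.

By (\ref{eqn:maps_agree}), the Shift Lemma applies to $(\pi_{f^-},\psi_{f^*})$.
Let $\psi_f$ be the shift map. These maps satisfy part \ref{item:functorial},
because shift maps compose. Set
\[ (F_P,\kappa_P,\lambda_P)=\psi_\iota(F_s,\kappa_s,\lambda_s). \]
Then $\psi_f(F_R,\kappa_R,\lambda_R)=(F_P,\kappa_P,\lambda_P)$ for each $f$ as
above.

We now compute $\crit(F_P)$. The maps $\psi_\iota,\pi_{\iota^-}$ agree on
$\lh(E_s)+1$, and by Lemma \ref{lem:chains}(\ref{item:chain_order}),
$\tau_s=i_{s^-}(\tau_s)$. So
\[ \crit(F_P)=\pi_{\iota^-}(\tau_s)=\pi_{\iota^-}(i_{s^-}(\tau_s))
=i_{P^-}(\tau_s), \]
and $\crit(F_P)<\lh(E_P)<\kappa_P<\lambda_P$.

Let $Q$ be a proper initial segment of $P$ whose top has label $r$. Then
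$r\prec s$ or $r=s$. If $r\prec s$ then
$\lambda_Q\leq\theta_r<\tau_s\leq\crit(F_P)$. If $r=s$ then
\[ \lambda_Q\leq i_{Q^-Q}(\crit(F_Q))=i_Q(\tau_s)\leq i_{P^-}(\tau_s)
=\crit(F_P). \]

For the last inequality of part \ref{item:order}, note that $i_{P^-}$ is formed
from countably many extenders in $V_{\theta_s}$, and $\theta_s$ is inaccessible.
So $i_{P^-}$ maps $\theta_s$ into $\theta_s$. Therefore
\[ \lh(E_P)=\pi_{\iota^-}(\lh(E_s))\leq\pi_{\iota^-}(i_{s^-}(\lh(E_s)))
=i_{P^-}(\lh(E_s))<\theta_s. \]
It follows that $k_P$ also maps $\theta_s$ into $\theta_s$, and so
\[ \lambda_P=\psi_\iota(\lambda_s)\leq\psi_\iota(k_s(\lambda_s))
=k_P(\lambda_s)<\theta_s. \]
Here $N_P$ is wellfounded by the claim; for the tree ending with $N_P$, the only
new facts used in its proof are that $E_P$ is nice and has critical point
$\kappa_{P^*}$.

The models $N_P,M_{P^-}$ agree below $\lh(E_P)>\crit(F_P)$. So we can set
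$M_P=\Ult(M_{P^-},F_P)$, and this is wellfounded by the claim. For top-preserving
$f:R\to P$, the maps $\psi_f,\pi_{f^-}$ agree on $V^{N_R}_{\lh(E_R)}$, and
$\crit(F_R)<\lh(E_R)$. So we can let $\pi_f$ be the shift map of
$(\psi_f,\pi_{f^-})$. It agrees with $\psi_f$ on $V^{M_R}_{\lambda_R}$, which
gives part \ref{item:top}. If $f$ is not top-preserving, it has range inside
$P^-$, and we define $\pi_f$ by the last sentence of part \ref{item:functorial}.

It remains to check that $\pi_{f\com g}=\pi_f\com\pi_g$, for $g:R'\to R$ and
$f:R\to P$. If $f$ is not top-preserving, this holds by induction. If both are
top-preserving, it holds because shift maps compose. Otherwise $f$ is
top-preserving and $g$ is a map $g'$ into $R^-$. Then
\[ \pi_f\com\pi_g=\pi_f\com i_{R^-R}\com\pi_{g'}
=i_{P^-P}\com\pi_{f^-}\com\pi_{g'}
=i_{P^-P}\com\pi_{f^-\com g'}=\pi_{f\com g}. \]
Finally, if $P=[s]$ then $\iota=\id$, so part \ref{item:on_chains} holds.
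\end{proof}

\section{Measures for dendrograms}\label{sec:measures}

We first derive measures from the models $M_P$. These take care of the condition
on infinite branches. A normal measure on $\rho$ then takes care of the orders of
successors.

\begin{dfn}
For a pattern $P$, let $W^P$ be the set of functions $w$ on $P$ such that
$(\ell(c),w(c))\in W$ for all $c$, and $w(c^-)\sub w(c)$ for all non-root $c$.
Define $b_P$ on $P$ by
\[ b_P(c)=\pi_{\iota_c}(b_{\ell(c)}). \]
If $R$ is finite then $b_R\in i_R(W^R)$, by Lemmas \ref{lem:chains} and
\ref{lem:conversion}, and we set
\[ \mu_R=\{X\sub W^R\mid b_R\in i_R(X)\}. \]
\end{dfn}

\begin{lem}\label{lem:pattern_measures}
Each $\mu_R$ is a $\theta_\emptyset$-complete ultrafilter, and:
\begin{enumerate}
\item\label{item:pattern_coh} If $g:R\to R'$ is an embedding of finite patterns,
then $w\mapsto w\com g$ projects $\mu_{R'}$ to $\mu_R$.
\item\label{item:pattern_comp} If $P$ is a pattern and $X_R\in\mu_R$ for each
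finite $R$, then there is $w\in W^P$ such that $w\com g\in X_R$ for every finite
$R$ and every embedding $g:R\to P$.
\end{enumerate}
\end{lem}
\begin{proof}
Completeness holds because $i_R$ is the identity on $\theta_\emptyset$. Let
$g:R\to P$ be an embedding, with $R$ finite. Since $g\com\iota_c=\iota_{g(c)}$,
we have $\pi_g(b_R)=b_P\com g$. Also $\pi_g\com i_R=i_P$. So
\[ X\in\mu_R\iff b_P\com g\in i_P(X). \]
This gives part \ref{item:pattern_coh}.

For part \ref{item:pattern_comp}, we may assume that $P$ is hereditarily
countable, so that $i_P$ fixes it. Write $P$ as the union of an increasing
sequence of finite subpatterns $P_n$. Let $K$ be the tree, ordered by extension,
whose level $n$ consists of those $w\in W^{P_n}$ such that $w\com g\in X_R$ for
all $g:R\to P_n$. The restrictions $b_P\rest P_n$ form an infinite branch of
$i_P(K)$. As $M_P$ is wellfounded, it contains some infinite branch of $i_P(K)$.
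By elementarity $K$ has an infinite branch, and its union is as desired.
\end{proof}

\begin{lem}\label{lem:large_dendrogram}
There is a $\rho$-measurable $A$-dendrogram $C^*\in V_\delta$.
\end{lem}
\begin{proof}
The non-leaves of $C^*$ of height $n$ are the triples $(s,b,\vec\alpha)$ such
that $(s,b)\in W$ has length $n$ and $\vec\alpha\in\rho^n$. They are ordered by
extension in each coordinate, and $(s,b,\vec\alpha)$ has label $s$. Immediately
above $(s,b,\vec\alpha)$ we also put a leaf $(s,b,\vec\alpha^\frown\alpha)$ for
each $\alpha<\rho$. We order the immediate successors of a node by the last entry
of the third coordinate, breaking ties with some wellorder. Since $p[W]\sub A$,
this is an $A$-dendrogram.

Let $C$ be a countable $A$-dendrogram. The nodes of any given height are
wellordered lexicographically, by comparing the paths which lead to them. Let
$P_C$ be the pattern consisting of the non-leaves of $C$, ordered first by
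$\prec$ on their labels and then lexicographically. Let $O_C$ be the set of
non-root nodes of $C$, wellordered first by height and then lexicographically. An
embedding $C\to C'$ restricts to embeddings $P_C\to P_{C'}$ and $O_C\to O_{C'}$.

Each pair $(w,\alpha)$, where $w\in W^{P_C}$ and $\alpha:O_C\to\rho$ is order
preserving, determines an embedding $e_{w\alpha}:C\to C^*$ as follows. If
$c_0,c_1,\ldots,c_n=c$ is the path to $c$, let
\[ e_{w\alpha}(c)=
\big(\ell(d),w(d),\langle\alpha(c_1),\ldots,\alpha(c_n)\rangle\big), \]
where $d=c^-$ if $c$ is a leaf, and $d=c$ otherwise. For each embedding
$g:C'\to C$,
\begin{equation}\label{eqn:restrict}
e_{w\alpha}\com g=e_{w\com g,\alpha\com g}.
\end{equation}

Fix a normal measure $U$ on $\rho$. Let $C$ be finite and $n=|O_C|$, and identify
each $\alpha$ with its range in $[\rho]^n$. The rectangles $X\times[H]^n$, where
$X\in\mu_{P_C}$ and $H\in U$, generate a $\rho$-complete ultrafilter on the pairs
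$(w,\alpha)$. For let $S$ be a set of pairs. Since $2^\rho<\theta_\emptyset$, the
section $\{\alpha\mid(w,\alpha)\in S\}$ is the same for all $w$ in some
$X\in\mu_{P_C}$. By Rowbottom's theorem, this section contains or is disjoint
from $[H]^n$ for some $H\in U$. Let $\mu^*_C$ be the image of this ultrafilter
under $(w,\alpha)\mapsto e_{w\alpha}$.

By Lemma \ref{lem:pattern_measures}(\ref{item:pattern_coh}), the preimage of a
generating rectangle under restriction along an embedding contains a generating
rectangle. With (\ref{eqn:restrict}), this gives condition \ref{item:coherence}
of \ref{dfn:measurable}.

For condition \ref{item:completeness}, suppose we are given a set in $\mu^*_C$
for each of the countably many finite $C$. Shrink each to the image of a
rectangle $X_C\times[H_C]^n$. Let $H$ be the intersection of the $H_C$. For each
finite pattern $R$, let $X_R\in\mu_R$ be contained in $X_C$ whenever $P_C=R$.
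Given a countable $A$-dendrogram $D$, take $w\in W^{P_D}$ as in Lemma
\ref{lem:pattern_measures}(\ref{item:pattern_comp}), and an order preserving
$\alpha:O_D\to H$. By (\ref{eqn:restrict}), $e_{w\alpha}$ is as required.
\end{proof}

To finish, we move the measures down to $\kappa$. This is one more use of the
identity from \S\ref{sec:conversion}: an extender $G$ with critical point
$\kappa$, followed by a measure $\mu$ acting inside $G$, is the single extender
$i_\mu(G)$. The measures below are components of such extenders.

\begin{proof}[Proof of Theorem \ref{tm:dendrogram}]
Apply the preceding results with $\rho$ a measurable in $(\kappa,\delta)$,
obtaining $C^*$ and the measures $\mu^*_C$. Let $C^\kappa$ be the sum of all
$A$-dendrograms in $V_\kappa$. That is, take disjoint copies, identify their
roots, and order the successors of the root one summand after another, along some
wellorder. This is an $A$-dendrogram of cardinality $\kappa$.

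Let $G$ be a nice extender with $\crit(G)=\kappa$ and $C^*\in V_{\lh(G)}$. Let
$j=i_G$. Since $j(A)=A$, $C^*$ is one of the summands of $j(C^\kappa)$. Let
$\varepsilon:C^*\to j(C^\kappa)$ be the corresponding embedding. For finite $C$,
and $X$ a set of embeddings $C\to C^\kappa$, put
\[ X\in\mu_C\iff X^*\in\mu_C^*,\quad\text{where }
X^*=\{e:C\to C^*\mid\varepsilon\com e\in j(X)\}. \]
The map $X\mapsto X^*$ preserves complements and intersections of fewer than
$\kappa$ sets, so $\mu_C$ is a $\kappa$-complete ultrafilter. It also commutes
with taking preimages under restriction, so the $\mu_C$ cohere.

Let $D$ be a countable $A$-dendrogram, which we take to be hereditarily
countable, and let $X_C\in\mu_C$ for each finite $C$. There is $e:D\to C^*$ such
that $e\com g\in X_C^*$ for all $g:C\to D$. So $\varepsilon\com e$ embeds $D$
into $j(C^\kappa)$, with each finite restriction in the corresponding set
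$j(X_C)$. As in the proof of Lemma \ref{lem:pattern_measures}, such embeddings
are the infinite branches of a tree of finite approximations, and this tree is in
the wellfounded model $\Ult(V,G)$. So $\Ult(V,G)$ contains such an embedding. By
elementarity, there is an embedding $D\to C^\kappa$ with each finite restriction
in the corresponding set $X_C$.
\end{proof}

This completes the proof of Theorem \ref{tm:main}.

\begin{cor}
Suppose there is a Woodin cardinal $\delta$ with a measurable above it. Then
$V_\delta$ satisfies ZFC + ``for every uncountable cardinal $\kappa$ there is a
$\kappa$-measurable dilator''. In particular, a measurable dilator has strictly
lower consistency strength than a Woodin cardinal with a measurable above it.
\end{cor}
\begin{proof}
Unboundedly many $\kappa<\delta$ are ${<\delta}$-strong. For each of them, the
$\IF$-dendrogram $C^\kappa$ and its measures are in $V_\delta$, and it is
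$\kappa$-measurable there. Now apply the reduction of \S\ref{sec:dilators} inside
$V_\delta$.
\end{proof}

\begin{rem}
Suppose there are $n\geq1$ Woodin cardinals, the least being $\delta$, with a
measurable above them all. By \cite{projdet}, every $\bfPi^1_n$ set is
$\delta^+$-homogeneously Suslin. So Theorem \ref{tm:dendrogram} gives a
measurable $A$-dendrogram for every $\bfSigma^1_n$ set $A$. If $\delta$ is a
Woodin cardinal with infinitely many Woodin cardinals above it, the same holds
for every projective $A$.
\end{rem}

\end{document}
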